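\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ef}[1]{\langle #1\rangle}

\begin{document}

\title[An elliptic Dyson constant term identity]{An elliptic generalization of the Dyson constant term identity with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The equal parameter case of the $q$-Dyson constant term identity belongs to the family of Selberg integrals, whose most general members are elliptic. The known extensions that keep all of Dyson's parameters independent stop at the level of $q$-series. In this paper, we prove an elliptic Dyson identity with an independent complex parameter for every variable. It is a new $n$-dimensional elliptic beta integral, with $2n+2$ free parameters besides the two nomes, and both the integrand and the value are products. A limiting case is an orthogonality relation of Kadell's type in which every non-zero value is a $q$-multinomial coefficient up to sign.
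\end{abstract}

\maketitle

\section{Introduction}\label{sec-intr}

In 1962, Dyson \cite{Dyson} conjectured that the constant term of $\prod_{i\neq j}(1-x_i/x_j)^{a_i}$ is a multinomial coefficient, and Gunson \cite{Gunson} and Wilson \cite{Wilson} confirmed this. Write $(z)_k=(z;q)_k:=\prod_{i=0}^{k-1}(1-zq^i)$, and let $\CT$ stand for the constant term. Andrews \cite{Andrews} proposed the $q$-analogue
\begin{equation}\label{q-Dyson}
\CT_x\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}
=\frac{(q)_{a_1+\cdots+a_n}}{(q)_{a_1}\cdots(q)_{a_n}}.
\end{equation}
It was established by Zeilberger and Bressoud \cite{ZB}, and shorter proofs appear in \cite{Cai,GX,KN}.

When the $a_i$ are equal, \eqref{q-Dyson} is part of the theory of Macdonald polynomials \cite{Mac} and of Selberg integrals \cite{FW}. Since Spiridonov's discovery of the elliptic beta integral \cite{Sp01}, that theory has been lifted to the elliptic level. In particular, van Diejen and Spiridonov \cite{vDS} formulated an elliptic Selberg integral, which Rains \cite{Rains} proved.

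Much less is known for unequal $a_i$. Bressoud and Goulden \cite{BG} evaluated the constant term of
\begin{equation}\label{d-B}
B_n(x;a):=\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j-1}
\end{equation}
and of its analogues for tournaments. Kadell \cite{Kadell} multiplied the product in \eqref{q-Dyson} by a monomial and a complete symmetric function, and conjectured an orthogonality relation. K\'arolyi, Lascoux and Warnaar \cite{KLW} and Cai \cite{Cai} proved it. Zhou \cite{Zhou1,Zhou2} found recursions for products of several complete symmetric functions, and Huang, Jiang and Zhou \cite{HJZ} gave a further generalization. This line of work looks for a theory that accounts for the independent parameters in \eqref{q-Dyson}. To our knowledge, no elliptic identity with such parameters has been known.

In this paper, we obtain one. For $|p|,|q|,|\nu|<1$, the theta function and the elliptic gamma function are
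\[
\theta_\nu(z):=(z;\nu)_\infty(\nu/z;\nu)_\infty,\qquad
\Gamma(z):=\prod_{i,j\geq0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.
\]
Several arguments and the sign $\pm$ indicate products, as in $\Gamma(y,zc^{\pm})=\Gamma(y)\Gamma(zc)\Gamma(z/c)$. For $n\geq1$ and $x=(x_1,\dots,x_{n+1})$, define the elliptic Dyson product
\begin{multline}\label{d-E}
E(x):=\prod_{1\leq i<j\leq n+1}
\frac{\Gamma(t_ix_i/x_j,\,t_jx_j/x_i,\,t_it_jx_ix_j)}{\Gamma(x_i/x_j,\,qx_j/x_i,\,qx_ix_j)}
\prod_{j=1}^{n+1}\prod_{r=1}^2\Gamma(b_r/x_j,\,b_rt_jx_j)\\
\times\prod_{k=1}^n\bigg(\frac{x_k^{k-n}\,\theta_p(t_kx_k^2)}{\theta_p(c_k^{\pm}x_k,\,c_k^{\pm}t_kx_k)}
\prod_{j=1}^{n+1}\frac{\Gamma(qc_k^{\pm}x_j)}{\Gamma(c_k^{\pm}t_jx_j)}\bigg).
\end{multline}

\begin{theorem}\label{thm-main}
Let $p,q,t_1,\dots,t_{n+1},b_1,b_2,c_1,\dots,c_n$ be non-zero complex numbers such that $|p|,|q|<1$ and $t_1\cdots t_{n+1}b_1b_2=pq$. Suppose that $\rho>0$ and that for all $j,k,r$,
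\begin{equation}\label{e-domain}
|t_j|<1,\qquad |b_r|<\rho,\qquad |p|<\rho^2,\qquad |p/t_j|<\rho\,|c_k|^{\pm1}<1.
\end{equation}
Expand $E(x)$ as a Laurent series on $|x_1|=\cdots=|x_{n+1}|=\rho$. Then
\begin{multline}\label{e-main}
\CT_{x_1,\dots,x_n}E(x)=\frac{1}{(p;p)_\infty^n(q;q)_\infty^n}\,
\frac{\Gamma(t_1\cdots t_{n+1})}{\Gamma(qt_1,\dots,qt_n,t_{n+1})}\\
\times\prod_{1\leq k<l\leq n}c_k^{-1}\theta_p(c_kc_l^{\pm})
\prod_{k=1}^n\Gamma(b_1c_k^{\pm},\,b_2c_k^{\pm}).
\end{multline}
In particular, the left-hand side does not depend on $x_{n+1}$.
\end{theorem}

The left-hand side of \eqref{e-main} is an $n$-fold integral over a torus. For $n=1$ it is an unsymmetrized form of Spiridonov's integral. If we put $x_j=z_j/\sqrt{t_j}$, then the factor of \eqref{d-E} indexed by $i<j$ becomes $\Gamma(\sqrt{t_i}\sqrt{t_j}\,z_i^{\pm}z_j^{\pm})$ times theta functions. The corresponding factor of the elliptic Selberg integral is $\Gamma(tz_i^{\pm}z_j^{\pm})$, with the same $t$ for all pairs.

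The choice $t_j=q^{a_j}$ turns the gamma functions into elliptic shifted factorials
$\ef{z}_k:=\prod_{i=0}^{k-1}\theta_p(zq^i)$. We write $|a|$ for the sum of the $a_j$.

\begin{cor}\label{cor-ell}
Let $a_1,\dots,a_{n+1}$ be positive integers, and assume the hypotheses of Theorem~\ref{thm-main} with $t_j=q^{a_j}$. Then
\begin{multline}\label{e-ell}
\CT_x\frac{\prod_{1\leq i<j\leq n+1}\ef{x_i/x_j}_{a_i}\ef{qx_j/x_i}_{a_j-1}\ef{qx_ix_j}_{a_i+a_j-1}}
{\prod_{j=1}^{n+1}\ef{b_1/x_j,\,b_2/x_j}_{|a|-a_j}}\\
\times\prod_{k=1}^n\frac{x_k^{k-n}\,\theta_p(q^{a_k}x_k^2)}
{\ef{c_k^{\pm}x_k}_{a_k+1}\prod_{j\neq k}\ef{qc_k^{\pm}x_j}_{a_j-1}}\\
=\frac{\ef{q}_{|a|-1}}{\ef{q}_{a_1}\cdots\ef{q}_{a_n}\ef{q}_{a_{n+1}-1}}\cdot
\frac{\prod_{1\leq k<l\leq n}c_k^{-1}\theta_p(c_kc_l^{\pm})}
{(p;p)_\infty^{2n}\prod_{k=1}^n\ef{b_1c_k^{\pm}}_{|a|}}.
\end{multline}
\end{cor}

A limit with $p\to0$ gives an orthogonality relation of Kadell's type. Let $h_r$ be the $r$th complete symmetric function, and let $x^{\delta}:=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$. For $1\leq k\leq n$, let $x^{(a,k)}$ be the alphabet made up of $x_k$, $x_kq^{a_k}$ and all $x_jq^i$ with $1\leq j\leq n+1$ and $0<i<a_j$.

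\begin{cor}\label{cor-orth}
Let $a_1,\dots,a_{n+1}$ be positive integers and $v_1,\dots,v_n$ non-negative integers. The constant term
\[
\CT_x\,x^{-\delta}B_{n+1}(x;a)\prod_{k=1}^nh_{v_k}\big(x^{(a,k)}\big)
\]
vanishes unless $v=(n-w(1),\dots,n-w(n))$ for some permutation $w$. In that case it equals
\[
\sgn(w)\frac{(q)_{|a|-1}}{(q)_{a_1}\cdots(q)_{a_n}(q)_{a_{n+1}-1}}.
\]
\end{cor}

Corollary~\ref{cor-orth} in turn implies the sum of \eqref{q-Dyson} over the $n!$ orderings of the $a_i$; see \eqref{e-sym} below. Thus Theorem~\ref{thm-main} contains Dyson's identity for arbitrary $a_i$, as well as the equal parameter case of \eqref{q-Dyson}. We do not separate the $n!$ orderings, since the product that is lifted in \eqref{d-E} is the Bressoud--Goulden product \eqref{d-B}.

To prove Theorem~\ref{thm-main}, we regard $1/x_j$, $t_jx_j$, $b_1$ and $b_2$ as $2n+4$ variables with a fixed product. The parameters $t_j$ then specify the position of a subtorus, and the theorem says that a certain integral does not change when this subtorus is translated. We deduce this from a closed difference form $\omega(u)$, and we find the value of the integral from a theorem of Spiridonov and Warnaar \cite{SW}. Closed difference forms come from Wilf--Zeilberger theory \cite{Zeil}. Spiridonov \cite{Sp07} used difference relations of this kind to prove elliptic beta integrals. The splitting of an integrand into a $p$-elliptic and a $q$-elliptic determinant is an idea of Rains \cite{Rains}.

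Section~\ref{sec-notation} collects notation and classical facts. Section~\ref{sec-diff} introduces $\omega(u)$ and its difference formula. In Section~\ref{sec-vanish} we derive a vanishing formula for the moments of $\omega(u)$, and in Section~\ref{sec-prelim} we compute the one moment that survives. Theorem~\ref{thm-main} is proved in Section~\ref{sec-proof}, and its corollaries in Section~\ref{sec-cor}.

\section{Basic notation}\label{sec-notation}

This section lists the properties of $\theta_\nu$ and $\Gamma$ that we need; see \cite[Chapter 11]{GR}. The letter $\nu$ denotes either $p$ or $q$. We set $\chi(P)=1$ if the statement $P$ is true, and $\chi(P)=0$ otherwise.

The zeros of $\theta_\nu$ in $\mathbb{C}^*$ are the integer powers of $\nu$. The poles of $\Gamma$ in $\mathbb{C}^*$ are the points $p^{-i}q^{-j}$ with $i,j\geq0$. We have
\begin{gather}
\theta_\nu(\nu z)=\theta_\nu(1/z)=-z^{-1}\theta_\nu(z),\label{e-theta}\\
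\Gamma(qz)=\theta_p(z)\Gamma(z),\qquad \Gamma(pz)=\theta_q(z)\Gamma(z),\qquad
\Gamma(z)\Gamma(pq/z)=1.\label{e-gamma}
\end{gather}
Consequently
\begin{equation}\label{e-refl}
\theta_q(z)=\frac1{\Gamma(z,q/z)},\qquad \theta_p(z)\theta_q(1/z)=\frac1{\Gamma(z^{\pm})}.
\end{equation}
The classical elliptic partial fraction identity (see, e.g., \cite{Ros}) states that
\begin{equation}\label{e-pf}
\sum_{r=1}^N\frac{\prod_{s=1}^N\theta_\nu(y_r/z_s)}{\prod_{s\neq r}\theta_\nu(y_r/y_s)}=0
\qquad\text{if } y_1\cdots y_N=z_1\cdots z_N.
\end{equation}

Put
\[
[u,v]_\nu:=u^{-1}\theta_\nu(uv^{\pm}).
\]
By \eqref{e-theta}, this bracket is antisymmetric and is unchanged when either argument is inverted. Moreover $[\nu u,v]_\nu=\nu^{-1}u^{-2}[u,v]_\nu$. By \eqref{e-refl},
\begin{equation}\label{e-pq}
[u,v]_p[u,v]_q=1/\Gamma(u^{\pm}v^{\pm}).
\end{equation}
Weierstrass' addition formula reads $[a,u]_\nu[v,c]_\nu-[a,v]_\nu[u,c]_\nu=[v,u]_\nu[a,c]_\nu$. Hence the functions
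\[
f_{\nu,k}(u):=\frac{[1,u]_\nu}{[u,c_k]_\nu[1,c_k]_\nu}
\]
satisfy
\begin{equation}\label{e-f}
f_{\nu,k}(\nu u)=f_{\nu,k}(u),\qquad
f_{\nu,k}(u)-f_{\nu,k}(v)=\frac{[v,u]_\nu}{[u,c_k]_\nu[v,c_k]_\nu}.
\end{equation}

Let $V_\nu(v_1,\dots,v_{n+1})$ be the determinant whose $j$th row is
$\big(f_{\nu,1}(v_j),\dots,f_{\nu,n}(v_j),1\big)$, and let
$\Delta_\nu:=\prod_{1\leq k<l\leq n}[c_k,c_l]_\nu$. The next lemma is a form of the well-known elliptic Cauchy determinant.

\begin{lem}\label{lem-det}
We have
\begin{equation}\label{e-det}
V_\nu(v_1,\dots,v_{n+1})=\Delta_\nu\,
\frac{\prod_{1\leq i<j\leq n+1}[v_j,v_i]_\nu}{\prod_{j=1}^{n+1}\prod_{k=1}^n[v_j,c_k]_\nu}.
\end{equation}
\end{lem}

\begin{proof}
We omit the index $\nu$. Subtract the last row from the others and apply \eqref{e-f}. This reduces \eqref{e-det} to
\[
\det_{1\leq j,k\leq n}\bigg(\frac1{[v_j,c_k]}\bigg)
=\frac{\prod_{1\leq i<j\leq n}[v_j,v_i][c_i,c_j]}{\prod_{j,k=1}^n[v_j,c_k]}.
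\]
For a generic auxiliary number $c_0$, formula \eqref{e-f} gives $[v,u]=(f_0(u)-f_0(v))[u,c_0][v,c_0]$. After this substitution the factors $[\,\cdot\,,c_0]$ cancel, and Cauchy's determinant remains.
\end{proof}

\section{A difference formula for $\omega(u)$}\label{sec-diff}

In this section, we define the form $\omega(u)$ and show that it is closed with respect to $p$-shifts.

Let $m:=2n+4$ and $u=(u_1,\dots,u_m)$. Define
\[
\Psi(u):=\frac{\prod_{1\leq r<s\leq m}\Gamma(u_ru_s)}{\prod_{r=1}^m\prod_{k=1}^n\Gamma(c_k^{\pm}u_r)},
\qquad G(u):=\prod_{k=1}^nf_{p,k}(u_k).
\]
Note that $\Psi$ is symmetric in all $m$ variables. Let $e_1,\dots,e_m$ be the standard basis of $\mathbb{C}^m$, and let $\one:=e_1+\cdots+e_m$. For $S\subseteq\{1,\dots,m\}$, we denote by $u_S$ the list of the $u_r$ with $r\in S$, and by $e_S$ the exterior product of the corresponding $e_r$. Both are taken in increasing order of $r$. Set
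\[
\omega(u):=\sum_{|S|=n+1}\omega_S(u)\,e_S,\qquad \omega_S(u):=\Psi(u)G(u)V_q(u_S).
\]
Equivalently, $\omega=\Psi G\,\Phi_1\wedge\cdots\wedge\Phi_n\wedge\one$, where $\Phi_k=\sum_rf_{q,k}(u_r)e_r$. Therefore
\begin{equation}\label{e-one}
\one\wedge\omega(u)=0.
\end{equation}
Write $T_ru$ for the point obtained from $u$ by replacing $u_r$ with $pu_r$.

\begin{prop}\label{prop-diff}
On the hypersurface $u_1\cdots u_m=q$,
\begin{equation}\label{e-diff}
\sum_{r=1}^me_r\wedge\omega(T_ru)=0.
\end{equation}
\end{prop}

\begin{proof}
Fix a set $U$ of $n+2$ indices. The coefficient of $e_U$ in \eqref{e-diff} is
\begin{equation}\label{e-coef}
\sum_{r\in U}(-1)^{i(r)-1}\Psi(T_ru)G(T_ru)V_q(u_{U\setminus\{r\}}),
\end{equation}
where $i(r)$ is the position of $r$ in $U$. By \eqref{e-f} and \eqref{e-gamma},
\[
G(T_ru)=G(u),\qquad
\Psi(T_ru)=\Psi(u)\,\frac{\prod_{s\neq r}\theta_q(u_ru_s)}{\prod_{k}\theta_q(c_k^{\pm}u_r)}.
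\]
By Lemma~\ref{lem-det}, there is a factor $W$ independent of $r$ such that
\[
(-1)^{i(r)-1}V_q(u_{U\setminus\{r\}})
=W\frac{\prod_k[u_r,c_k]_q}{\prod_{s\in U\setminus\{r\}}[u_r,u_s]_q}
=W\frac{u_r\prod_k\theta_q(c_k^{\pm}u_r)}{\prod_{s\in U\setminus\{r\}}\theta_q(u_ru_s^{\pm})}.
\]
Hence \eqref{e-coef} equals $\Psi GW$ times
\begin{equation}\label{e-sum}
\sum_{r\in U}\frac{u_r\prod_{s\notin U}\theta_q(u_ru_s)}{\prod_{s\in U\setminus\{r\}}\theta_q(u_r/u_s)}.
\end{equation}
Choose $l\notin U$. By \eqref{e-theta}, $u_r\theta_q(u_ru_l)=-(q/u_l)\theta_q(u_ru_l/q)$. So \eqref{e-sum} is a multiple of the sum in \eqref{e-pf} with $N=n+2$ and $y=u_U$, where $z$ consists of $q/u_l$ and the $1/u_s$ with $s\notin U\cup\{l\}$. The condition in \eqref{e-pf} is exactly $u_1\cdots u_m=q$.
\end{proof}

\section{A vanishing formula for the moments of $\omega(u)$}\label{sec-vanish}

In this section, we integrate \eqref{e-one} and \eqref{e-diff} against monomials. Until the last paragraph of Section~\ref{sec-proof} we assume that
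\begin{equation}\label{e-real}
0<p^2<q<p<1,\qquad |c_1|=\cdots=|c_n|=1,
\end{equation}
and that the $2n$ numbers $c_k^{\pm1}$ are distinct.

The components $\omega_S$ have different poles, so we need contours more general than tori. For $P>0$ let $X_P:=\{u\in(\mathbb{C}^*)^m:u_1\cdots u_m=P\}$, and let $K$ be the set of $\zeta\in X_1$ with all $|\zeta_r|=1$. A \emph{contour} in $X_P$ is a set
\[
Z=\big\{(R_1(\zeta)\zeta_1,\dots,R_m(\zeta)\zeta_m):\zeta\in K\big\},
\]
where the radii $R_r$ are smooth positive functions on $K$ with product $P$. We write
\[
\oint_Zg:=\int_Zg\,\Omega\Big/\int_Z\Omega,\qquad
\Omega:=\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_{m-1}}{u_{m-1}}.
\]
This normalized integral is compatible with permutations and positive rescalings of the variables. For constant radii it is the average over a torus.

Let $|S|=n+1$. We call a contour in $X_{pq}$ \emph{$S$-admissible} if for all $r\neq s$ and all $1\leq k\leq n$,
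\begin{subequations}\label{e-adm}
\begin{alignat}{2}
R_r(\zeta)R_s(\zeta)&<p^{-\chi(r,s\in S)}&\qquad&\text{whenever }\zeta_r\zeta_s=1,\\
R_r(\zeta)&>p^{\chi(r\notin S)}q^{\chi(r\neq k)}&&\text{whenever }\zeta_r=c_k^{\pm1}.
\end{alignat}
\end{subequations}

\begin{lem}\label{lem-indep}
Let $\lambda\in\mathbb{Z}^m$. The function $\omega_S$ is holomorphic near every $S$-admissible contour $Z$, and $\oint_Zu^{-\lambda}\omega_S$ is the same for all such $Z$.
\end{lem}

\begin{proof}
By \eqref{e-det}, \eqref{e-theta} and \eqref{e-gamma}, $\omega_S$ is a holomorphic function on $(\mathbb{C}^*)^m$ times
\[
\prod_{r<s}\Gamma\big(p^{\chi(r,s\in S)}u_ru_s\big)
\prod_{r=1}^m\prod_{k=1}^n\Gamma\big(p^{\chi(r\notin S)}q^{\chi(r\neq k)}c_k^{\pm}/u_r\big).
\]
Since $p$ and $q$ are positive, all poles of $\Gamma$ lie in $[1,\infty)$. Conditions \eqref{e-adm} say that none of the displayed arguments lies in this interval. If $R$ and $R'$ are the radii of two $S$-admissible contours, then the radii $R_r^{1-\tau}(R_r')^{\tau}$ define an $S$-admissible contour for every $0\leq\tau\leq1$. A holomorphic form of top degree is closed, so Stokes' theorem gives the second assertion.
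\end{proof}

We next construct the three kinds of contours that will be used.

\begin{lem}\label{lem-contours}
\begin{enumerate}
\item There is a contour $Z_{pq}$ in $X_{pq}$ that is $S$-admissible for every $S$ and is invariant under permutations of $u_{n+1},\dots,u_m$.
\item There is a contour $Z_q$ in $X_q$ such that $T_rZ_q$ is $S$-admissible whenever $r\notin S$.
\item There are $A,B>0$ with
\begin{equation}\label{e-AB}
A^{n+1}B^{n+3}=pq,\qquad 1<A<p^{-1/2},\qquad p<B<1/A.
\end{equation}
The torus $Y_S\subset X_{pq}$ on which $|u_r|=A$ for $r\in S$ and $|u_r|=B$ for $r\notin S$ is $S$-admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Choose smooth functions $\beta_1,\dots,\beta_n$ from the unit circle to $[0,1]$, with disjoint supports, such that $\beta_k(1/z)=\beta_k(z)$ and $\beta_k(c_k)=1$. For $P\in\{q,pq\}$ and small $\varepsilon>0$, let $Z_P$ have the radii
\[
R_k=e^{\varepsilon(3\beta_k(\zeta_k)-2)}\quad(k\leq n),\qquad
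R_r=\Big(\frac{P}{R_1\cdots R_n}\Big)^{1/(n+4)}\quad(r>n).
\]
If $r\neq s$ are both at most $n$ and $\zeta_r\zeta_s=1$, then $\beta_r(\zeta_r)+\beta_s(\zeta_s)\leq1$, so $R_rR_s\leq e^{-\varepsilon}$. If $\zeta_k=c_k^{\pm1}$, then $R_k=e^{\varepsilon}$. As $\varepsilon\to0$, the first $n$ radii tend uniformly to $1$. The others tend uniformly to $P^{1/(n+4)}$, which lies in $(q,1)$ because $P>q^2$. Hence, for small $\varepsilon$,
\[
R_rR_s<1\ \text{ if }\zeta_r\zeta_s=1,\qquad
R_r>q^{\chi(r\neq k)}\ \text{ if }\zeta_r=c_k^{\pm1}.
\]
These inequalities give (1). They also give (2), since $T_r$ only multiplies $R_r$ by $p$.

By \eqref{e-real} we have $p<(pq)^{1/(n+3)}<1$. So \eqref{e-AB} can be met with $A$ slightly larger than $1$, and \eqref{e-AB} implies \eqref{e-adm} for $Y_S$.
\end{proof}

For $\lambda\in\mathbb{Z}^m$, define the moment
\[
\omega^{\lambda}:=\oint_{Z_{pq}}u^{-\lambda}\omega(u)\in{\textstyle\bigwedge^{n+1}}\mathbb{C}^m.
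\]
For $1\leq k\leq n+1$ put $k':=k+n+1$. Let $\pi:\mathbb{C}^m\to\mathbb{C}^{n+1}$ be the linear map
\[
\pi(\alpha_1,\dots,\alpha_m):=(\alpha_1-\alpha_{1'},\dots,\alpha_n-\alpha_{n'},\alpha_{n+1}).
\]
We use the same letter for the induced map $\bigwedge^{n+1}\mathbb{C}^m\to\bigwedge^{n+1}\mathbb{C}^{n+1}=\mathbb{C}$.

\begin{prop}\label{prop-vanish}
Suppose that $\lambda_k=\lambda_{k'}$ for $1\leq k\leq n$, and that the entries of $\lambda$ are not all equal. Then $\pi(\omega^\lambda)=0$.
\end{prop}

\begin{proof}
Multiply \eqref{e-diff} by $u^{-\lambda}=p^{\lambda_r}(T_ru)^{-\lambda}$ and integrate over $Z_q$. The $r$th term becomes
\[
p^{\lambda_r}\oint_{T_rZ_q}u^{-\lambda}\,e_r\wedge\omega(u).
\]
It involves only the components $\omega_S$ with $r\notin S$. By Lemmas~\ref{lem-indep} and~\ref{lem-contours}, it equals $p^{\lambda_r}e_r\wedge\omega^\lambda$. Together with \eqref{e-one}, this gives
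\[
\xi\wedge\omega^\lambda=\one\wedge\omega^\lambda=0,\qquad\text{where }\ \xi:=(p^{\lambda_1},\dots,p^{\lambda_m}).
\]
The vectors $\xi$ and $\one$ are linearly independent, so $\omega^\lambda=\xi\wedge\one\wedge\eta$ for some $\eta$. But $\pi(\xi)$ and $\pi(\one)$ are both multiples of $(0,\dots,0,1)$. Hence $\pi(\omega^\lambda)=0$.
\end{proof}

\section{Preliminaries for the proof of Theorem~\ref{thm-main}}\label{sec-prelim}

In this section, we evaluate $\pi(\omega^0)$. Put $\kappa:=1/\big((p;p)_\infty(q;q)_\infty\big)$. We need the following elliptic beta integral of type $A_n$.

\begin{theorem}[Spiridonov--Warnaar \cite{SW}]\label{thm-SW}
Let $\tau_1,\dots,\tau_n,\sigma_1,\dots,\sigma_{n+3}$ have modulus less than $1$. Put $\Sigma:=\sigma_1\cdots\sigma_{n+3}$, and suppose that $|pq|<|\Sigma\tau_k|$ for all $k$. Then the average of
\[
\prod_{1\leq i<j\leq n+1}\frac{\Gamma(\Sigma/(z_iz_j))}{\Gamma(z_i/z_j,\,z_j/z_i)}
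\prod_{j=1}^{n+1}\bigg(\prod_{k=1}^n\frac{\Gamma(\tau_kz_j)}{\Gamma(\Sigma\tau_k/z_j)}
\prod_{r=1}^{n+3}\Gamma(\sigma_r/z_j)\bigg)
\]
over the torus $|z_1|=\cdots=|z_{n+1}|=1$, $z_1\cdots z_{n+1}=1$, is
\[
(n+1)!\,\kappa^n\prod_{k,r}\frac{\Gamma(\tau_k\sigma_r)}{\Gamma(\Sigma\tau_k/\sigma_r)}
\prod_{r<s}\Gamma\big(\Sigma/(\sigma_r\sigma_s)\big).
\]
\end{theorem}

From now on, $I:=\{1,\dots,n+1\}$.

\begin{prop}\label{prop-zero}
We have $\pi(\omega^0)=\kappa^n\Delta_p\Delta_q$.
\end{prop}

\begin{proof}
The function $\Psi G$ and the contour $Z_{pq}$ are symmetric in $u_{n+1},\dots,u_m$, while $V_q$ is alternating. So the coefficient of $e_S$ in $\omega^0$ vanishes if $S$ has two elements greater than $n$. For $S=\{1,\dots,n,r\}$ it has a value $N$ independent of $r$. Thus $\omega^0=N\,e_1\wedge\cdots\wedge e_n\wedge\one$. By Lemmas~\ref{lem-indep} and~\ref{lem-contours},
\[
\pi(\omega^0)=N=\oint_{Y_I}\Psi(u)G(u)V_q(u_I).
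\]
The torus $Y_I$ is invariant under permutations of $u_1,\dots,u_{n+1}$, and the alternating sum of $G$ over these permutations is $V_p(u_I)$. Therefore
\[
N=\frac1{(n+1)!}\oint_{Y_I}\Psi(u)V_p(u_I)V_q(u_I).
\]
Write $y_r:=u_{n+1+r}$ for $1\leq r\leq n+3$. By \eqref{e-det} and \eqref{e-pq}, the last integrand is
\begin{equation}\label{e-SW}
\Delta_p\Delta_q\cdot\frac{\prod_{r<s}\Gamma(y_ry_s)}{\prod_{k,r}\Gamma(c_k^{\pm}y_r)}\cdot
\frac{\prod_{j=1}^{n+1}\big(\prod_k\Gamma(c_k^{\pm}/u_j)\prod_r\Gamma(y_ru_j)\big)}
{\prod_{1\leq i<j\leq n+1}\Gamma(u_i/u_j,\,u_j/u_i,\,1/(u_iu_j))}.
\end{equation}
We first average with the $y_r$ fixed. Then $u_j=\gamma/z_j$, where $\gamma$ is fixed, $|\gamma|=A$ and $z_1\cdots z_{n+1}=1$. Apply Theorem~\ref{thm-SW} with $\tau_k=c_k/\gamma$ and $\sigma_r=\gamma y_r$, so that $\Sigma=pq\gamma^2$. Its hypotheses hold by \eqref{e-AB}. Using $\Gamma(z)\Gamma(pq/z)=1$, we find that the average of the second fraction in \eqref{e-SW} is $(n+1)!\,\kappa^n$ divided by the first fraction. Hence $N=\kappa^n\Delta_p\Delta_q$.
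\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

In this section, we combine Propositions~\ref{prop-vanish} and~\ref{prop-zero}. Define
\[
F(u):=\Psi(u)\,V_q(u_I)\prod_{k=1}^n\big(f_{p,k}(u_k)-f_{p,k}(u_{k'})\big).
\]
The next lemma identifies $F(u)$ with the elliptic Dyson product.

\begin{lem}\label{lem-subs}
Suppose that $t_1\cdots t_{n+1}b_1b_2=pq$, and put
\begin{equation}\label{e-subs}
u_j=1/x_j,\quad u_{j'}=t_jx_j\quad(1\leq j\leq n+1),\qquad u_{m-1}=b_1,\quad u_m=b_2.
\end{equation}
Then
\begin{equation}\label{e-FE}
F(u)=\Delta_q\,\frac{\Gamma(qt_1,\dots,qt_n,t_{n+1})}
{\Gamma(t_1\cdots t_{n+1})\prod_{k=1}^n\Gamma(b_1c_k^{\pm},\,b_2c_k^{\pm})}\,E(x).
\end{equation}
\end{lem}

\begin{proof}
Since $\Gamma(b_1b_2)=1/\Gamma(t_1\cdots t_{n+1})$,
\[
\Psi(u)=\frac{\prod_{i<j}\Gamma\big(t_ix_i/x_j,\,t_jx_j/x_i,\,t_it_jx_ix_j,\,1/(x_ix_j)\big)
\prod_j\Gamma(t_j)\prod_{j,r}\Gamma(b_r/x_j,\,b_rt_jx_j)}
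{\Gamma(t_1\cdots t_{n+1})\prod_{j,k}\Gamma(c_k^{\pm}/x_j,\,c_k^{\pm}t_jx_j)\prod_{k,r}\Gamma(b_rc_k^{\pm})}.
\]
We insert \eqref{e-det} for $V_q(u_I)$, and use the following consequences of \eqref{e-theta}--\eqref{e-refl} and \eqref{e-f}:
\begin{align*}
[u_j,u_i]_q\,\Gamma\big(1/(x_ix_j)\big)&=x_j/\Gamma(x_i/x_j,\,qx_j/x_i,\,qx_ix_j),\\
[u_j,c_k]_q\,\Gamma(c_k^{\pm}/x_j)&=x_j/\Gamma(qc_k^{\pm}x_j),\\
\big(f_{p,k}(u_k)-f_{p,k}(u_{k'})\big)\Gamma(t_k)
&=\frac{x_k\,\theta_p(t_kx_k^2)\,\Gamma(qt_k)}{\theta_p(c_k^{\pm}x_k,\,c_k^{\pm}t_kx_k)}.
\end{align*}
The resulting power of $x_j$ is $(j-1)-n+\chi(j\leq n)$, in agreement with \eqref{d-E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $H$ be the group of order $2^n$ generated by the transpositions $(k\;k')$ with $1\leq k\leq n$. Expanding the product in $F$, and using the definition of $\pi$, we have
\begin{align}
F(u)&=\sum_{w\in H}\sgn(w)\,\Psi(u)V_q(u_1,\dots,u_{n+1})\prod_{k=1}^nf_{p,k}(u_{w(k)}),\label{e-F1}\\
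\pi(\omega(u))&=\sum_{w\in H}\sgn(w)\,\Psi(u)V_q(u_{w(1)},\dots,u_{w(n+1)})\prod_{k=1}^nf_{p,k}(u_k).\label{e-F2}
\end{align}
The involution $u_r\mapsto u_{w(r)}$ exchanges the $w$th term of \eqref{e-F1} with the $w$th term of \eqref{e-F2}, which is $\pm\omega_{w(I)}$. It also exchanges $Y_I$ with $Y_{w(I)}$. In particular, $F$ is holomorphic near $Y_I$.

If $\lambda_k=\lambda_{k'}$ for $1\leq k\leq n$, then this involution fixes $u^{-\lambda}$. By Lemmas~\ref{lem-indep} and~\ref{lem-contours}, we may replace $Y_{w(I)}$ by $Z_{pq}$ in the integral of $u^{-\lambda}\omega_{w(I)}$. Summing over $w$ gives
\begin{equation}\label{e-key}
F_\lambda:=\oint_{Y_I}u^{-\lambda}F(u)=\pi(\omega^\lambda)
\end{equation}
for all such $\lambda$.

On $Y_I$ we have the absolutely convergent Laurent expansion $F=\sum F_\lambda u^\lambda$, where $\lambda$ runs over the integer vectors with $\lambda_m=0$. Make the substitution \eqref{e-subs} with
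\begin{equation}\label{e-torus}
|x_j|=1/A,\qquad |t_j|=AB,\qquad |b_r|=B.
\end{equation}
Taking the constant term in $x_1,\dots,x_n$ keeps exactly the $\lambda$ with $\lambda_k=\lambda_{k'}$ for $1\leq k\leq n$. By \eqref{e-key} and Proposition~\ref{prop-vanish}, only $\lambda=0$ contributes. So Proposition~\ref{prop-zero} yields
\[
\CT_{x_1,\dots,x_n}F(u)=\kappa^n\Delta_p\Delta_q.
\]
Since $\Delta_q\neq0$, Lemma~\ref{lem-subs} turns this into \eqref{e-main}. Note that \eqref{e-AB} and \eqref{e-torus} imply \eqref{e-domain} with $\rho=1/A$.

It remains to remove the restrictions on the parameters. Put $x_j=x_{n+1}z_j$ with $|z_j|=1$, and take $p$, $q$, the $t_j$, $b_1$, the $c_k$ and $x_{n+1}$ as independent variables. The hypotheses of the theorem, with $\rho=|x_{n+1}|$, are strict linear inequalities in the logarithms of their moduli. They therefore define a connected open set $\mathcal{D}$, whose slices with $p$ and $q$ fixed are also connected. By \eqref{e-refl} and \eqref{e-domain}, $E(x)$ has no pole on the torus of integration, and both sides of \eqref{e-main} are holomorphic on $\mathcal{D}$. For each real pair $(p,q)$ with $0<p^2<q<p<1$, we have proved \eqref{e-main} on a dense subset of a product of circles, one for each remaining variable. Hence \eqref{e-main} holds on that whole slice. These pairs form an open subset of $\mathbb{R}^2$, so \eqref{e-main} holds throughout $\mathcal{D}$.
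\end{proof}

\section{Proofs of the corollaries}\label{sec-cor}

In this section, we specialize Theorem~\ref{thm-main} and return to the $q$-Dyson product.

\begin{proof}[Proof of Corollary~\ref{cor-ell}]
Set $t_j=q^{a_j}$ in \eqref{e-main} and use $\Gamma(q^kz)=\ef{z}_k\Gamma(z)$. Since $q^{|a|}b_1b_2=pq$,
\[
\Gamma(b_1/x_j,\,b_2t_jx_j)=1/\ef{b_1/x_j}_{|a|-a_j},\qquad
\Gamma(b_1c_k^{\pm},\,b_2c_k^{\pm})=1/\ef{b_1c_k^{\pm}}_{|a|},
\]
and likewise with $b_1$ and $b_2$ exchanged. Finally, $\Gamma(q)=(p;p)_\infty/(q;q)_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-orth}]
The constant term is a polynomial in $q$, so we may take $0<|q|<1$. Fix $c_1,\dots,c_n$ with $0<|c_k|<1$. In \eqref{e-ell} take
\[
\rho=\varepsilon,\qquad b_1=b_2=\varepsilon^2,\qquad p=q^{|a|-1}\varepsilon^4,\qquad
x_j\mapsto\varepsilon x_j,\qquad c_k\mapsto c_k/\varepsilon.
\]
Conditions \eqref{e-domain} hold for small $\varepsilon>0$. Write $c_k^{-1}\theta_p(c_kc_l^{\pm})$ as $c_k\theta_p(c_l^{\pm}/c_k)$ before substituting. Then every theta function has the form $\theta_p(\varepsilon^iz)$, with $0\leq i\leq3$ and $z$ independent of $\varepsilon$. As $\varepsilon\to0$, it tends to $1-z$ if $i=0$ and to $1$ otherwise, uniformly for $|x_j|=1$. After cancelling $\varepsilon^{-n(n-1)/2}$ from both sides, we obtain
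\begin{multline}\label{e-gen}
\CT_x\frac{x^{-\delta}B_{n+1}(x;a)}{\prod_{k=1}^n\big((c_kx_k)_{a_k+1}\prod_{j\neq k}(qc_kx_j)_{a_j-1}\big)}\\
=\frac{(q)_{|a|-1}}{(q)_{a_1}\cdots(q)_{a_n}(q)_{a_{n+1}-1}}\prod_{1\leq k<l\leq n}(c_k-c_l).
\end{multline}
The reciprocal of the $k$th factor in the denominator is $\sum_rc_k^rh_r(x^{(a,k)})$. Comparing coefficients of $c_1^{v_1}\cdots c_n^{v_n}$ finishes the proof.
\end{proof}

The link with \eqref{q-Dyson} is the following expansion. For $y_j=tx_j$ it is the usual Hall--Littlewood symmetrization \cite[Chapter III, (1.4)]{Mac}.

\begin{lem}\label{lem-sym}
We have
\[
\det_{1\leq j,k\leq n}\big(h_{n-k}(x_j,y_j)\big)
=\sum_{w\in\mathfrak{S}_n}\sgn(w)\prod_{1\leq i<j\leq n}(x_{w(i)}-y_{w(j)}).
\]
\end{lem}

\begin{proof}
Note that $h_{r-1}(x,y)=(x^r-y^r)/(x-y)$, and put $P(z):=\prod_{i=1}^n(z-y_i)$. By column operations, the $j$th entry of the first column may be replaced by
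\[
\frac{P(x_j)-P(y_j)}{x_j-y_j}=\prod_{i\neq j}(x_j-y_i).
\]
Now expand along that column and use induction on $n$.
\end{proof}

Take $a_{n+1}=1$ in \eqref{e-gen}. Then $x_{n+1}$ occurs only in $\prod_i(x_i/x_{n+1})_{a_i}$, so $B_{n+1}$ may be replaced by $B_n$. Put $y_j:=q^{a_j}x_j$. The denominator in \eqref{e-gen} is $\prod_k(1-c_kx_k)(1-c_ky_k)$ times a symmetric function of the $c_k$. Take the alternating sum over permutations of the $c_k$, divide by $\prod_{k<l}(c_k-c_l)$, and let all $c_k\to0$. This gives
\[
\CT_x\,x^{-\delta}B_n(x;a)\det\big(h_{n-k}(x_j,y_j)\big)
=n!\,\frac{(q)_{a_1+\cdots+a_n}}{(q)_{a_1}\cdots(q)_{a_n}}.
\]
The function
\[
x^{-\delta}B_n(x;a)=\prod_{i<j}(x_i^{-1}-x_j^{-1})\prod_{i\neq j}(qx_i/x_j)_{a_i-1}
\]
is alternating under permutations of the pairs $(x_j,a_j)$. Its product with $\prod_{i<j}(x_i-y_j)$ is the product in \eqref{q-Dyson}. By Lemma~\ref{lem-sym}, we conclude that
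\begin{equation}\label{e-sym}
\sum_{w\in\mathfrak{S}_n}\CT_x\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_{w(i)}}(qx_j/x_i)_{a_{w(j)}}
=n!\,\frac{(q)_{a_1+\cdots+a_n}}{(q)_{a_1}\cdots(q)_{a_n}}.
\end{equation}
For $q\to1$, and also for $a_1=\cdots=a_n$, the $n!$ terms coincide by symmetry. This recovers Dyson's identity and the equal parameter case of \eqref{q-Dyson}.

\begin{thebibliography}{99}

\bibitem{Andrews} G. E. Andrews, \emph{Problems and prospects for basic hypergeometric functions}, in Theory and Application of Special Functions, Academic Press, New York, 1975, pp.~191--224.

\bibitem{BG} D. M. Bressoud and I. P. Goulden, \emph{Constant term identities extending the $q$-Dyson theorem}, Trans. Amer. Math. Soc. 291 (1985), 203--228.

\bibitem{Cai} T. W. Cai, \emph{Macdonald symmetric functions of rectangular shapes}, J. Combin. Theory Ser. A 128 (2014), 162--179.

\bibitem{vDS} J. F. van Diejen and V. P. Spiridonov, \emph{Elliptic Selberg integrals}, Int. Math. Res. Not. (2001), 1083--1110.

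\bibitem{Dyson} F. J. Dyson, \emph{Statistical theory of the energy levels of complex systems I}, J. Math. Phys. 3 (1962), 140--156.

\bibitem{FW} P. J. Forrester and S. O. Warnaar, \emph{The importance of the Selberg integral}, Bull. Amer. Math. Soc. 45 (2008), 489--534.

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, second edition, Cambridge University Press, Cambridge, 2004.

\bibitem{GX} I. M. Gessel and G. Xin, \emph{A short proof of the Zeilberger--Bressoud $q$-Dyson theorem}, Proc. Amer. Math. Soc. 134 (2006), 2179--2187.

\bibitem{Gunson} J. Gunson, \emph{Proof of a conjecture by Dyson in the statistical theory of energy levels}, J. Math. Phys. 3 (1962), 752--753.

\bibitem{HJZ} Z. Huang, W. Jiang and Y. Zhou, \emph{A generalization of Kadell's orthogonality ex-conjecture}, arXiv:2603.08041.

\bibitem{Kadell} K. W. J. Kadell, \emph{A Dyson constant term orthogonality relation}, J. Combin. Theory Ser. A 89 (2000), 291--297.

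\bibitem{KLW} G. K\'arolyi, A. Lascoux and S. O. Warnaar, \emph{Constant term identities and Poincar\'e polynomials}, Trans. Amer. Math. Soc. 367 (2015), 6809--6836.

\bibitem{KN} G. K\'arolyi and Z. L. Nagy, \emph{A simple proof of the Zeilberger--Bressoud $q$-Dyson theorem}, Proc. Amer. Math. Soc. 142 (2014), 3007--3011.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, Oxford, 1995.

\bibitem{Rains} E. M. Rains, \emph{Transformations of elliptic hypergeometric integrals}, Ann. of Math. 171 (2010), 169--243.

\bibitem{Ros} H. Rosengren, \emph{Elliptic hypergeometric series on root systems}, Adv. Math. 181 (2004), 417--447.

\bibitem{Sp01} V. P. Spiridonov, \emph{On the elliptic beta function}, Russian Math. Surveys 56 (2001), 185--186.

\bibitem{Sp07} V. P. Spiridonov, \emph{Short proofs of the elliptic beta integrals}, Ramanujan J. 13 (2007), 265--283.

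\bibitem{SW} V. P. Spiridonov and S. O. Warnaar, \emph{Inversions of integral operators and elliptic beta integrals on root systems}, Adv. Math. 207 (2006), 91--132.

\bibitem{Wilson} K. G. Wilson, \emph{Proof of a conjecture by Dyson}, J. Math. Phys. 3 (1962), 1040--1043.

\bibitem{Zeil} D. Zeilberger, \emph{Closed form (pun intended!)}, Contemp. Math. 143 (1993), 579--607.

\bibitem{ZB} D. Zeilberger and D. M. Bressoud, \emph{A proof of Andrews' $q$-Dyson conjecture}, Discrete Math. 54 (1985), 201--224.

\bibitem{Zhou1} Y. Zhou, \emph{On the $q$-Dyson orthogonality problem}, arXiv:1911.12479.

\bibitem{Zhou2} Y. Zhou, \emph{A recursion for a symmetric function generalization of the $q$-Dyson constant term identity}, arXiv:2002.11229.

\end{thebibliography}

\end{document}
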